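\documentclass{ws-procs9x6}

\newcommand{\refeq}[1]{(\ref{#1})}

\begin{document}

\title{PARTICLE ROTATIONS, CONSERVATION LAWS, AND CHAOS WITH A DIRECTION-DEPENDENT MASS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A direction-dependent inertial mass lets a particle rotation change the acceleration of a block on a ramp. Working exactly in the coefficients for Lorentz violation, we find which particle rotations are observable on an arbitrary frictionless surface. We then show that their effect can be qualitative. A spherical pendulum has a real-analytic conserved quantity besides the energy if and only if its mass matrix is invariant under rotations about the vertical. If the three principal masses differ, however slightly, the pendulum is chaotic at all sufficiently high energies, in every orientation.
\end{abstract}

\bodymatter

\section{Introduction}

In the Standard-Model Extension (SME),\cite{ck} fixed background tensors describe Lorentz violation. At low energies, the symmetric fermion coefficient $c_{jk}$ turns the inertial mass into a matrix:\cite{kt}
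\begin{equation}
F_j=m\,\mu_{jk}a_k,\qquad \mu_{jk}=\delta_{jk}+2c_{jk}.
\label{law}
\end{equation}
We take Eq.\ \refeq{law} as the definition of the model and assume only that $\mu$ is positive definite. The gravitational mass is $m$, and the apparatus is rigid.

Bertschinger, Flowers, and Tasson\cite{bft} used this model to separate observer from particle transformations. For an inclined plane, a diagonal $c_{jk}$, and one rotation, they showed at first order in $c_{jk}$ that only the particle rotation alters the acceleration. Later papers developed the model through further discussion and examples.\cite{b19,cl} A change in an acceleration leaves open whether the broken symmetry survives in disguise, as a deformed conservation law or after a change of variables.

For a spherical pendulum, the substitution $y=\mu^{1/2}x$ turns this question into a classical one: when is an ordinary heavy particle on a smooth ellipsoid integrable? Without gravity this is Jacobi's integrable geodesic problem. Some potentials preserve its integrability,\cite{drag} and some perturbations of the metric make it chaotic.\cite{kw} With gravity along the longest axis, Markeev\cite{markeev} studied the motion near the lowest point. To our knowledge, the integrable cases have not been classified.

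We first extend the result of Ref.~\refcite{bft} to every surface, mass matrix, and rotation (Theorem~\ref{surf}). Our main result, Theorem~\ref{main}, gives the classification for the pendulum. It implies that a particle rotation can produce an experiment that no analytic change of variables maps back to the original.

\section{Block on a frictionless surface}

Confine the block to a smooth connected surface $S$ in a uniform field $g\ne0$. Let $N$ be a local unit normal and ${\rm II}$ the second fundamental form. Then $\mu\ddot x=g+\Lambda N$, and the constraint $N\cdot\ddot x={\rm II}(\dot x,\dot x)$ fixes $\Lambda$. With $W=\mu^{-1}$,
\begin{equation}
\ddot x=Wg+\nu\,[\,{\rm II}(\dot x,\dot x)-N\cdot Wg\,],
\qquad \nu=\frac{WN}{N\cdot WN}.
\label{eom}
\end{equation}
On a plane of inclination $\theta$, with $x$ pointing downhill and $z$ horizontal in the plane, this gives
\begin{equation}
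(a_x,a_z)=\frac{|g|\sin\theta}{\mu_{xx}\mu_{zz}-\mu_{xz}^2}\,(\mu_{zz},-\mu_{xz}).
\label{plane}
\end{equation}

When $S$ is a sphere, the block is a spherical pendulum. Choose units in which the radius and $|g|$ equal 1, and let $n=-g$. The energy per unit mass is
\begin{equation}
H=\tfrac12\,\dot x\cdot\mu\dot x+h,\qquad h=n\cdot x,\qquad |x|=1.
\label{energy}
\end{equation}

\section{Observer rotations change nothing}

An observer rotation $R$ sends $(x,g,N,\mu)$ to $(Rx,Rg,RN,R\mu R^T)$. Both sides of Eq.\ \refeq{eom} are multiplied by $R$, so solutions go to solutions. Observers therefore agree on every surface and to all orders in $c_{jk}$.

\section{Particle rotations are observable}

A particle rotation turns $S$, $g$, and the initial data while $\mu$ stays fixed. In coordinates attached to the apparatus, it replaces $W$ by $W'=R^TWR$. Call $R$ \emph{hidden} if $W$ and $W'$ give the same motion for all initial data.

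For the rotation in Ref.~\refcite{bft}, Eq.\ \refeq{plane} gives the downhill acceleration
\[
|g|\sin\theta\,/\,(1+2c_{xx}\cos^2\theta+2c_{yy}\sin^2\theta).
\]
The weights $\cos^2\theta$ and $\sin^2\theta$ are missing from Eqs.\ (8) and (9) of that paper. They make the effect disappear when $c_{xx}=c_{yy}$, as it must.

\begin{theorem}\label{surf}
(a) If $S$ is planar, $R$ is hidden if and only if it leaves the vector \refeq{plane} unchanged.

(b) If the normals of $S$ span a plane $e^\perp$, $R$ is hidden if and only if $W'g=Wg$ and $W'=\kappa W+\kappa'ee^T$ for some numbers $\kappa,\kappa'$.

(c) On every other surface, $R$ is hidden if and only if $R^TcR=c$.
\end{theorem}

\begin{proof}
Part (a) is immediate. Suppose that $S$ is not planar and that $R$ is hidden. The velocity terms in Eq.\ \refeq{eom} show that ${\rm II}=0$ on the open set where $\nu'\ne\nu$. The normal line is thus constant on each component of that set. Membership in the set depends only on the normal line, so each component is also closed. Since $S$ is connected and not planar, the set is empty.

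Hence $W'N=\kappa WN$ everywhere. The factor $\kappa$ is continuous and is an eigenvalue of $W^{-1}W'$, so it is constant. The symmetric matrix $W'-\kappa W$ annihilates every normal. It therefore equals $\kappa'ee^T$ in case (b) and vanishes in case (c).

At $\dot x=0$, Eq.\ \refeq{eom} makes $(W'-W)g$ parallel to $WN$ for two independent normals. Thus $W'g=Wg$, which forces $\kappa=1$ in case (c). Conversely, the stated conditions leave $\nu$ and $Wg$ unchanged.
\end{proof}

On a sphere the change goes beyond the values of accelerations. Call the pendulum \emph{integrable} if it has a real-analytic conserved quantity $F$ on its phase space $TS^2$ with $dF\wedge dH\not\equiv0$.

\begin{theorem}\label{main}
The pendulum \refeq{energy} is integrable if and only if $\mu$ commutes with all rotations about $n$. If $\mu$ has three distinct eigenvalues, then for every $n$ there is an $E_0$ such that the flow has positive topological entropy on every level $H=E>E_0$.
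\end{theorem}

If $\mu$ commutes with these rotations, Noether's theorem supplies $F=n\cdot(x\times\mu\dot x)$. Otherwise $\mu$ is either triaxial, or uniaxial with its axis off the vertical. Sections~\ref{tri} and \ref{uni} treat these two cases.

Two consequences follow. First, an ordinary heavy particle on an ellipsoid is integrable exactly when the ellipsoid is a surface of revolution about the vertical. Second, take an anisotropic uniaxial $\mu$ with vertical axis, and apply any particle rotation that moves the vertical off that axis. The original experiment has two independent analytic conserved quantities, and the rotated one does not. No analytic diffeomorphism of phase space carries the orbits of one to those of the other, even if it mixes positions with velocities and time is reparametrized.

\section{A triaxial mass produces chaos}\label{tri}

Let $\mu={\rm diag}(\mu_1,\mu_2,\mu_3)$ with $\mu_1<\mu_2<\mu_3$. After a rescaling of time, the level $H=E$ becomes $H_0+\delta h=\frac12$, with $\delta=1/(2E)$. Here $H_0$ generates the geodesic flow of the ellipsoid metric $ds^2=\sum\mu_i\,dx_i^2$.

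The two orientations $\gamma_\pm$ of the ellipse $x_2=0$ are hyperbolic closed geodesics. Their stable and unstable manifolds consist of the geodesics through the four umbilics.\cite{kling} We show that gravity splits these manifolds. Knieper and Weiss\cite{kw} split the same manifolds by changing the metric, and Ziglin\cite{z80} treated gravity as the perturbation for the heavy top. The use of complex singularities to prove that a Melnikov function is nonzero is also familiar.\cite{dr}

\subsection{The unperturbed orbits}

Introduce elliptic coordinates $\mu_1\le u\le\mu_2\le v\le\mu_3$ by
\[
x_i^2=\chi_i^2\,|u-\mu_i|\,|v-\mu_i|,\qquad
\chi_i=\prod_{j\ne i}|\mu_i-\mu_j|^{-1/2}.
\]
On the upper half-plane define
\begin{equation}
P(z)=\int_{\mu_1}^z
\frac{\sqrt\zeta\,d\zeta}{2(\mu_2-\zeta)\sqrt{(\zeta-\mu_1)(\mu_3-\zeta)}},
\label{sc}
\end{equation}
with the integrand positive on $(\mu_1,\mu_2)$. The points $0,\mu_1,\mu_2,\mu_3$ cut the real axis into five intervals, on which the integrand has phases $1,-i,1,-1,-i$. Thus $P$ is a Schwarz--Christoffel map onto the polygon
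\begin{equation}
\begin{split}
&\{{\rm Re}\,P>0,\ 0<{\rm Im}\,P<\eta_1+\eta_2\}\\
&\qquad\cup\{{\rm Re}\,P>-\ell,\ \eta_1<{\rm Im}\,P<\eta_1+\eta_2\}
\end{split}
\label{poly}
\end{equation}
for some $\ell,\eta_1,\eta_2>0$. The corners include $P(0)=i\eta_1$, $P(\infty)=-\ell+i\eta_1$, and $P(\mu_3)=-\ell+i(\eta_1+\eta_2)$.

Set $p=\pm P(u)$ and $q=\pm[P(v)-P(\mu_3)]$, with the signs of $x_1$ and $x_3$ respectively. Then $(p,q)\in\mathbb R^2$ are coordinates on the hemisphere $x_2>0$. The functions $\alpha(p)=\mu_2-u$ and $\beta(q)=v-\mu_2$ decay like $e^{-2\lambda|p|}$ and $e^{-2\lambda|q|}$, where $\lambda^2=(\mu_2-\mu_1)(\mu_3-\mu_2)/\mu_2$. Jacobi's form of the metric becomes
\begin{equation}
\begin{split}
ds^2&=(\alpha+\beta)(\alpha\,dp^2+\beta\,dq^2)\\
&=(\alpha\,dp+\beta\,dq)^2+\alpha\beta\,(dp-dq)^2.
\end{split}
\end{equation}
The lines $p-q=\sigma$ are therefore geodesics of a common finite length, with arclength $s=\int\alpha\,dp+\int\beta\,dq$. They run from an umbilic $-U$ to the opposite umbilic $U$.

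We need the continuation of a line through $U$. Since ${\rm Re}\,[P(\mu_2+t)-P(\mu_2-t)]\to0$ as $t\to0$, the ratio $\beta/\alpha$ tends to $e^{2\lambda(\sigma+\ell)}$ at $U$. To leading order, $x_1-U_1\propto\beta-\alpha$ and $|x_2|\propto\sqrt{\alpha\beta}$ there. Passing straight through $U$ thus inverts the ratio. The next arc is the mirror image in $x_2=0$ of the line $-\sigma-2\ell$, which is the antipodal image of the line $\sigma+2\ell$.

A complete geodesic consequently consists of the lines $\sigma+2j\ell$, $j\in\mathbb Z$, each mapped by $x\mapsto(-1)^jx$. With suitable labels it leaves $\gamma_-$ and approaches $\gamma_+$.

\subsection{The splitting}

Jacobi's conserved quantity is $K=\pi_p^2/\alpha-2\alpha H_0$, where $\pi_p$ is the momentum conjugate to $p$. It extends analytically to phase space and is invariant under the coordinate reflections. It vanishes on $x_2=\dot x_2=0$, so reflection symmetry gives $dK=0$ on $\gamma_\pm$.

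On our geodesics $(\pi_p,\pi_q)=(\alpha,\beta)$. The flow of $K$ moves $(p,q)$ with velocity $2(\beta,-\alpha)/(\alpha+\beta)$, which is $2\partial_\sigma$ at fixed $s$. Melnikov's formula\cite{rob} says that the difference of $K$ between the perturbed unstable and stable manifolds is $\delta\int\{K,h\}\,ds+o(\delta)$, uniformly for bounded $\sigma$. Up to sign, this is $2\delta M(\sigma)+o(\delta)$, where
\begin{equation}
M(\sigma)=\sum_{j\in\mathbb Z}(-1)^jI'(\sigma+2j\ell),\qquad
I(\sigma)=\int_{p-q=\sigma}h\,ds.
\label{mel}
\end{equation}

\begin{lemma}\label{nonzero}
For every $n\ne0$, the function $M$ takes both signs.
\end{lemma}

\begin{proof}
Since $M(\sigma+2\ell)=-M(\sigma)$, it suffices to show that $M\not\equiv0$. Write $\widehat f(k)=\int f(t)e^{ikt}dt$. If $2\ell k$ is an odd multiple of $\pi$, then
\[
\int_0^{2\ell}M(\sigma)e^{ik\sigma}d\sigma=\widehat{I'}(k).
\]
We prove that $\widehat{I'}(k)\ne0$ for all large $k$.

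Factor $x_i=\varphi_i(p)\psi_i(q)$, where $\varphi_i^2=|u-\mu_i|$, $\psi_i^2=\chi_i^2|v-\mu_i|$, and all factors are positive for $p,q>0$. On a line, $ds=(\alpha+\beta)\,dq$. An integration by parts and the convolution theorem give
\begin{equation}
\widehat{I'}(k)=\sum_i n_i\left[\widehat{\varphi_i'}(k)\,\widehat{\beta\psi_i}(-k)
-\widehat{\alpha\varphi_i}(k)\,\widehat{\psi_i'}(-k)\right].
\label{conv}
\end{equation}
Every function transformed here decays exponentially, also in the strips used below. In particular, the series \refeq{mel} converges.

Reflection in the sides of the polygon \refeq{poly} continues $v(q)$ downward to slightly below ${\rm Im}\,q=-\eta_2$. There are three singularities. At $\pm\ell-i\eta_2$, $v$ has branch points of exponent $2/3$, from which we cut vertically downward. At $-i\eta_2$ it has a double pole, about which it is even.

Each $\psi_i$ is therefore odd about this pole, and the three residues are proportional to $(\chi_1,\chi_2,-i\chi_3)$. Denote this vector by $\tilde\chi$. The function $\beta\psi_i$ has a triple pole with no second-order term. Lowering the contour gives, as $k\to+\infty$,
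\begin{equation}
\begin{split}
\widehat{\beta\psi_i}(-k)&=e^{-k\eta_2}\,[\,C_1\tilde\chi_ik^2+O(1)\,],\\
\widehat{\psi_i'}(-k)&=O(ke^{-k\eta_2}),
\end{split}
\end{equation}
where $C_1\ne0$ is independent of $i$.

Likewise $u(p)$ continues upward to slightly above ${\rm Im}\,p=\eta_1$, with a single vertical cut starting at $i\eta_1$. Near that point $u$ is a power series in $(p-i\eta_1)^{2/3}$, with no constant term and a nonzero linear term. Hence $\widehat{\varphi_i'}=O(e^{-k\eta_1})$ and $\widehat{\alpha\varphi_i}=O(k^{-1}e^{-k\eta_1})$. With $Z=\sum n_i\tilde\chi_i\varphi_i$, Eq.\ \refeq{conv} becomes
\begin{equation}
\widehat{I'}(k)=C_1k^2e^{-k\eta_2}\,\widehat{Z'}(k)+O(e^{-k(\eta_1+\eta_2)}).
\label{lead}
\end{equation}

Near $p=i\eta_1$,
\[
Z=in_1\chi_1\sqrt{\mu_1-u}+n_2\chi_2\sqrt{\mu_2-u}-in_3\chi_3\sqrt{\mu_3-u}.
\]
Suppose the first two $u$-derivatives both vanished at $u=0$. Their real parts would give $n_2=0$. Their imaginary parts would give $n_1=n_3=0$, because $\mu_1\ne\mu_3$. So the first nonconstant term of $Z$ is a nonzero multiple of $(p-i\eta_1)^r$, with $r=2/3$ or $4/3$.

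Watson's lemma for the integral around the cut gives $\widehat{Z'}(k)\sim C_2k^{-r}e^{-k\eta_1}$. The constant $C_2$ is a nonzero multiple of $1/\Gamma(1-r)$, so it does not vanish. Since $r<2$, the first term of Eq.\ \refeq{lead} dominates.
\end{proof}

Consider the return map to the section $x_1=0$, $\dot x_1>0$, near the unperturbed manifolds. For all small $\delta>0$, the orbits $\gamma_\pm$ persist as hyperbolic fixed points. By Lemma~\ref{nonzero}, the unstable curve of $\gamma_-$ passes from one side of the stable curve of $\gamma_+$ to the other. Both curves are analytic, so they cross topologically at an isolated point.

The reflection $x_1\mapsto-x_1$ exchanges $\gamma_\pm$ and replaces $n$ by another nonzero vector. The lemma therefore also gives a crossing from $\gamma_+$ to $\gamma_-$. Burns and Weiss\cite{bw} proved that a cycle of topological crossings between hyperbolic fixed points forces positive topological entropy. This proves the entropy statement of Theorem~\ref{main}.

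For two degrees of freedom, an analytic conserved quantity that is nonconstant on a compact, connected, regular energy level forces zero entropy there.\cite{pat} Any analytic conserved $F$ is thus constant on each high level. Then $dF\wedge dH$ vanishes on an open set, and hence everywhere.

\section{A tilted uniaxial mass leaves only the energy}\label{uni}

Rescale time and choose axes so that
\[
\mu={\rm diag}(1,1,b),\qquad n=(\sin\vartheta_0,0,\cos\vartheta_0),
\]
with $b>0$, $b\ne1$, and $\sin\vartheta_0\ne0$. The separatrices of Sec.~\ref{tri} are now absent. We use Ziglin's monodromy method,\cite{z82} with loops close to the real phase space so that real analyticity suffices.\cite{z97} A conserved quantity imposes an identity at energies near that of the inverted pendulum. We continue this identity to high energy and show that it fails.

\subsection{The identity}

The surface $\Sigma=\{x_2=\dot x_2=0\}$ is invariant. On it, put $x=(\sin\vartheta,0,\cos\vartheta)$. Then
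\[
h=\cos(\vartheta-\vartheta_0),\qquad ds=\sqrt G\,d\vartheta,\qquad G=1+(b-1)\sin^2\vartheta.
\]
At energy $E$, we have $\dot s=\sqrt{2E}\,\rho$, with $\rho=\sqrt{1-\epsilon h}$ and $\epsilon=1/E$.

A small transverse displacement $\xi$ obeys $\ddot\xi=\Lambda\xi$, while $\ddot x_1=\Lambda x_1-\sin\vartheta_0$. In the variables $\phi=\xi/x_1$ and $w=(x_1\dot\xi-\dot x_1\xi)/\sqrt{2E}$, this reads
\begin{equation}
d\phi=\frac{w}{x_1^2}\,\frac{ds}{\rho},\qquad
dw=\frac{\epsilon\sin\vartheta_0}{2}\,x_1\phi\,\frac{ds}{\rho}.
\label{nve}
\end{equation}

For $E>1$ there is a complex turning point $\vartheta_E=\vartheta_0+i\,{\rm arccosh}\,E$. Take the loop that descends from $\vartheta_E$ to $\vartheta_0$, follows one real revolution, and returns the way it came. Let $A$ be its monodromy matrix for Eq.\ \refeq{nve}; it has determinant 1. The image of the loop under $\dot\vartheta\mapsto-\dot\vartheta$ has the same base point. Its monodromy is $JAJ$, where $J={\rm diag}(1,-1)$.

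\begin{lemma}\label{comm}
If the pendulum is integrable, there is an integer $L\ge1$ such that $A^L$ commutes with $JA^LJ$ for all large $E$.
\end{lemma}

\begin{proof}
In $\Sigma$, the level $H=1$ is a figure eight through a saddle. Analytic Morse coordinates at the saddle show that $F|_\Sigma$ is an analytic function of $H$ there. By continuation, the same holds near the whole figure eight.

Subtract this function of $H$ from $F$. The remainder vanishes on $\Sigma$ but not identically. Its lowest Taylor term in $(x_2,\dot x_2)$ is a homogeneous polynomial $Q$ of some degree $j\ge1$, which the linearized motion conserves.

The coefficients of $Q$ extend holomorphically to a complex neighborhood of the figure eight. That neighborhood contains both loops when $E$ is slightly above 1. Apart from isolated values of $E$, the matrices $A$ and $JAJ$ therefore preserve a nonzero binary form of degree $j$.

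Set $L=j!$. The $L$th powers of both matrices fix every root line of the form. If there are two or more root lines, these powers are simultaneously diagonal. If there is one, they are unipotent with a common fixed line. In either case they commute.

The matrix $A$ is analytic in $E$ as $\vartheta_E$ moves up the line ${\rm Re}\,\vartheta=\vartheta_0$. On this line $x_1\ne0$, and $G$ has at most one zero. If there is a zero, we pass it by a small fixed detour through complex $E$ and include the detour in the definition of the loop. The commutator then vanishes for all large $E$ by analytic continuation.
\end{proof}

Let $B$ be the monodromy of the real revolution based at $\vartheta_0$. Transport to $\vartheta_E$ conjugates $B$ to $A$. To compute $B$ we may avoid the zeros of $x_1$, since the equation for $\xi$ is regular there. We have $\oint x_1\,ds=0$, and an integration by parts gives
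\[
\tau=\oint\frac{ds}{x_1^2}=(b-1)\int_0^{2\pi}\frac{\cos^2\vartheta}{\sqrt G}\,d\vartheta\ne0.
\]
Expanding Eq.\ \refeq{nve} in $\epsilon$ yields
\begin{equation}
B^L=\begin{pmatrix}1+O(\epsilon)&\ L\tau+O(\epsilon)\\ O(\epsilon^2)&\ 1+O(\epsilon)\end{pmatrix}.
\end{equation}
So $B^L$ is not scalar, and each of its eigenlines is spanned by a vector $(1,O(\epsilon))$.

Commuting nonscalar $2\times2$ matrices have the same eigenlines. If the pendulum is integrable, Lemma~\ref{comm} thus shows that $J$ permutes the eigenlines of $A^L$. There are then solutions $(\phi,w)$ and $(\tilde\phi,\tilde w)$, possibly equal, that both start from values $(1,O(\epsilon))$ at $\vartheta_0$ and satisfy
\begin{equation}
\phi\tilde w+w\tilde\phi=0\quad\hbox{at }\vartheta_E.
\label{ident}
\end{equation}

\subsection{The identity fails}

Fix a large $h_0\ge2$ beyond any detour. At $h=h_0$, both solutions have $\phi=1+O(\epsilon)$ and $w=O(\epsilon)$. On the rest of the path, use the real variable $h\in[h_0,1/\epsilon]$. Equation \refeq{nve} becomes
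\begin{equation}
\phi'=\frac{X\,w}{h^2\rho},\qquad w'=\frac{\epsilon hY\phi}{\rho},
\label{outer}
\end{equation}
where $X=h^2x_1^{-2}\,ds/dh$ and $Y=\frac12\sin\vartheta_0\,x_1h^{-1}\,ds/dh$. Along the path,
\begin{align*}
x_1&=h\sin\vartheta_0+i\sqrt{h^2-1}\,\cos\vartheta_0,\\
\frac{ds}{dx_1}&=\pm\sqrt{1-b}\left[1+\frac{b}{2(b-1)x_1^2}+O(x_1^{-4})\right].
\end{align*}
Hence $X=X_0+O(h^{-2})$ and $Y=Y_0+Y_2h^{-2}+O(h^{-4})$, with $X_0\ne0$. The coefficient $Y_2$ comes from the $dx_1/x_1$ term of $x_1\,ds$:
\begin{equation}
Y_2=\pm\frac{b\sqrt{1-b}\,\sin\vartheta_0}{4(b-1)}\ne0.
\end{equation}

Compare Eq.\ \refeq{outer} with the system in which $X,Y$ are replaced by $X_0,Y_0$. That system has a solution $\Phi=f(\epsilon h)$, $\Omega=\omega(\epsilon h)/\epsilon$, where
\[
\zeta^2\sqrt{1-\zeta}\,\frac{df}{d\zeta}=X_0\,\omega,\qquad
\sqrt{1-\zeta}\,\frac{d\omega}{d\zeta}=Y_0\,\zeta f.
\]
The Frobenius exponents of $f$ at $\zeta=0$ are $0$ and $-1$, so we may choose $f=1+O(\zeta)$ and $\omega=O(\zeta^2)$. The singularity at $\zeta=1$ is integrable. The limit $(f(1),\omega(1))$ therefore exists and is not $(0,0)$.

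We now bound the difference between the two solutions. Below, $C$ denotes constants independent of $\epsilon$. We use
\[
\int_0^h\frac{dh}{\rho}\le2h,\qquad \int_{h_0}^h\frac{dh}{h\rho}=\log h+O(1).
\]
Let $\Delta(h)$ be the maximum of $|\phi-\Phi|$ on $[h_0,h]$. Subtracting the two systems and integrating gives first
\[
|w-\Omega|\le C\epsilon\log h+C\epsilon h^2\Delta(h),
\]
and then
\[
\Delta(h)\le C\epsilon+C\int_{h_0}^h\Delta\,\frac{\epsilon\,dh}{\rho}.
\]
Gronwall's inequality gives $\Delta=O(\epsilon)$. Consequently $\phi=1+O(\epsilon h)$ and $w=O(\epsilon h^2)$ throughout, and as $\epsilon\to0$,
\begin{equation}
(\phi,\epsilon w)\to(f(1),\omega(1))\quad\hbox{at }\vartheta_E.
\label{limit}
\end{equation}

The Wronskian $D=\Phi w-\Omega\phi$ captures the next order. It is $O(\epsilon)$ at $h_0$, and
\begin{align*}
\rho D'&=(X_0-X)\,\Omega w/h^2+\epsilon h\,(Y-Y_0)\,\Phi\phi\\
&=\epsilon Y_2/h+O(\epsilon h^{-3}+\epsilon^2).
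\end{align*}
Integration gives
\begin{equation}
D=Y_2\,\epsilon\log(1/\epsilon)+O(\epsilon)\quad\hbox{at }\vartheta_E.
\label{log}
\end{equation}
Equations \refeq{limit} and \refeq{log} also hold for the second solution and its Wronskian $\tilde D$.

Multiplying Eq.\ \refeq{ident} by $\epsilon$ and taking the limit gives $f(1)\omega(1)=0$. If $\omega(1)=0$, then $D=\Phi w$ and $\tilde D=\Phi\tilde w$ at $\vartheta_E$, so Eq.\ \refeq{ident} implies $\phi\tilde D+D\tilde\phi=0$. Dividing by $\epsilon\log(1/\epsilon)$ and taking the limit gives $2f(1)Y_2=0$. If instead $f(1)=0$, then $D\tilde w+w\tilde D=0$, which similarly gives $2\omega(1)Y_2=0$.

Both cases contradict $Y_2\ne0$ and $(f(1),\omega(1))\ne(0,0)$. The pendulum is therefore not integrable, and Theorem~\ref{main} is proved.

These arguments do not estimate the threshold $E_0$ or the size of the chaotic set, and they leave open whether the tilted uniaxial pendulum also has positive entropy. They do show that, once the background breaks the symmetry about the vertical, no analytic conserved quantity takes the place of angular momentum.

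\end{document}
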